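\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathbb S}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Q}{\mathcal Q}
\newcommand{\II}{\mathcal I}
\newcommand{\KL}{\mathcal K_h}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SO}{\mathrm{SO}(3)}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Locality and nonlocality in the homogenization\\ of von K\'arm\'an shells}
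\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study thin composite shells in the von K\'arm\'an regime of three dimensional nonlinear elasticity. For a real analytic mid-surface we prove that all composites, periodic or not, have local $\Gamma$-limits if and only if the surface is planar or has positive Gauss curvature almost everywhere. On every other surface a two-phase laminate of arbitrarily small contrast has no effective energy density. For materials of period $\e$ on curved analytic surfaces we identify the $\Gamma$-limit for every thickness $h=\e^s$ with $s>2$. Two new critical scalings appear: $h\sim\e^3$ for hyperbolic shells and $h\sim\e^4$ for developable ones. At and below them the cell problems are coupled by differential equations along asymptotic curves.
\end{abstract}

\tableofcontents

\section{Introduction}

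The subject of this paper is the effective behaviour of a thin elastic shell made of a composite. For homogeneous materials the passage from three to two dimensions has a long history, for which we refer to \cite{Cia}. The geometric rigidity estimate of \cite{FJM02} led to derivations by $\Gamma$-convergence of the bending and von K\'arm\'an theories, first for plates \cite{FJM02,FJM06} and then for shells \cite{FJMM,LMP}.

We consider a shell $S^h$ of thickness $h$ around a surface $S\subset\R^3$, with the energy
\begin{equation}\label{intro}
\frac1{h^5}\int_{S^h}W^h(\,\cdot\,,\nabla u),\qquad u\in H^1(S^h;\R^3).
\end{equation}
The densities $W^h$ oscillate in space, and their elastic moduli lie between fixed positive bounds. One wants to know whether the limit is described by a constitutive law, that is, by an energy density depending on the stretching and the bending at each point. For periodic materials one also wants a formula.

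For rods and plates the first question has a positive answer with no assumption on the microstructure \cite{MV,Vel,BV}, and the periodic von K\'arm\'an plate is treated in \cite{NV}. For shells, Hornung and Vel\v ci\'c \cite{HV} computed the $\Gamma$-limit of \eqref{intro} for a material of period $\e$ when $h\gtrsim\e^2$. In the regime $h\ll\e^2$ they treated convex surfaces and left the others open, expecting the geometry to matter more there. The subsequent homogenized bending theories \cite{HV2,DFHP} also concern convex shells. All these limits are local.

Our first result, Theorem \ref{thm:local}, shows that locality is decided by the curvature of $S$. If $S$ consists of elliptic and planar regions, up to a null set, then every composite has a local $\Gamma$-limit along a subsequence. No periodicity and no relation between the scales is needed. If $S$ contains a hyperbolic region or a curved developable region, then locality fails for a laminate of two isotropic phases. For analytic surfaces these two cases are exhaustive.

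Our second result, Theorem \ref{thm:periodic}, identifies the limit for periodic materials when $h\ll\e^2$. What matters is whether a lattice direction of the material is an asymptotic direction of $S$. This happens, for instance, when a cylinder, a cone or a hyperbolic paraboloid is reinforced along its rulings. In that case the oscillations of bending and stretching are linked by an ordinary differential equation along the asymptotic curves. It has order one and appears at $h\sim\e^3$ on hyperbolic surfaces. It has order two and appears at $h\sim\e^4$ on developable surfaces. For thinner shells it persists as a homogeneous constraint, so nonlocal limits occur in a whole range of scalings. An explicit one is given in \eqref{example}. The theorem covers all power laws on all curved analytic surfaces. In one degenerate case it excludes thicknesses smaller than every power of $\e$.

The reduction to a linear problem follows \cite{FJM06,LMP,HV}, and we use a decomposition in the spirit of Griso \cite{Gri}. Our proof of locality adapts Vel\v ci\'c's method for plates \cite{Vel}, which rests on equi-integrable correctors \cite{FMP}. The periodic problem is treated by two-scale convergence \cite{Ngu,All}. The wavelengths $h^{1/3}$ and $h^{1/4}$, and displacements oscillating across asymptotic curves, are familiar from buckling \cite{TS} and from Korn inequalities for shells \cite{GH,Har}. Rational directions of rulings also play a role for periodic plates in the bending regime \cite{NO,CC}. Nonlocal limits are known to arise from unbounded contrast \cite{CS}, and for thin films when a director is kept as an additional variable \cite{KK}. Neither mechanism is present here.

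Sections \ref{s2} and \ref{s3} contain the setting and the main results. The lower and upper bounds for periodic materials are proved in Sections \ref{s4} and \ref{s5}. Locality is proved in Section \ref{s6}, and its failure in Section \ref{s7}.

\subsection*{Notation}
The parameter $h$ runs through a sequence tending to zero. Greek indices take the values $1,2$ and are summed when repeated. We write $\|\cdot\|$ for $L^2$ norms, $I=(-\frac12,\frac12)$, $\bar z=\int_Iz\,dt$, $\QQ=\R^{2\times2}_{\sym}$ and $\Y=\R^2/\Z^2$. The spaces $\dot L^2(\Y)$ and $\dot H^2(\Y)$ consist of functions with mean zero. A \emph{frequency} is a vector $\kappa\in2\pi\Z^2\setminus\{0\}$, and $f_\kappa(x)=\int_\Y f(x,y)e^{-i\kappa\cdot y}dy$. Finally, $\varrho_\delta$ is an even mollifier on $\R^2$ supported in the disc of radius $\delta$.

\section{Geometric preliminaries}\label{s2}

Let $\omega\subset\R^2$ be a bounded Lipschitz domain whose boundary is a finite union of compact smooth arcs. Let $\psi\in C^\infty(\overline\omega;\R^3)$ be an embedding and $S=\psi(\omega)$. We regard functions on $S$ as functions of $x\in\omega$. Put
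\[
\tau_\alpha=\partial_\alpha\psi,\qquad J=|\tau_1\wedge\tau_2|,\qquad n=J^{-1}\tau_1\wedge\tau_2,\qquad \Pi_{\alpha\beta}=n\cdot\partial_\alpha\partial_\beta\psi .
\]
The dual tangent basis is $\tau^\alpha$, the Christoffel symbols are $\Gamma^\sigma_{\alpha\beta}$, and $K=J^{-2}\det\Pi$ is the Gauss curvature. We identify $B\in\QQ$ with the matrix $B_{\alpha\beta}\tau^\alpha\otimes\tau^\beta$, whose norm is denoted by $|B|$. For $G\in\R^{3\times3}$ let $G_{\tan}=(\tau_\alpha\cdot G\tau_\beta)$. Set $\Omega=\omega\times I$. Integrals over $S$ and $\Omega$ are taken with respect to $J\,dx$ and $J\,dx\,dt$.

The shell $S^h$ is the image of $\Omega$ under $\Psi_h(x,t)=\psi(x)+htn(x)$. For $z:\Omega\to\R^3$ we define $\nabla_hz=\nabla z(\nabla\Psi_h)^{-1}$ and $e_h(z)=\sym\nabla_hz$. Thus
\begin{equation}\label{grad}
\nabla_hz\,(\tau_\alpha+ht\partial_\alpha n)=\partial_\alpha z,\qquad \nabla_hz\,n=h^{-1}\partial_tz .
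\end{equation}

\subsection{Displacements}

To $U:\omega\to\R^3$ we associate the forms
\begin{gather*}
(q_U)_{\alpha\beta}=\tfrac12(\tau_\alpha\cdot\partial_\beta U+\tau_\beta\cdot\partial_\alpha U),\qquad (dU)^2_{\alpha\beta}=\partial_\alpha U\cdot\partial_\beta U,\\
(b_U)_{\alpha\beta}=n\cdot(\partial_\alpha\partial_\beta U-\Gamma^\sigma_{\alpha\beta}\partial_\sigma U).
\end{gather*}
If $U=v_\alpha\tau^\alpha+wn$, then
\begin{equation}\label{q}
(q_U)_{\alpha\beta}=\tfrac12(\partial_\alpha v_\beta+\partial_\beta v_\alpha)-\Gamma^\sigma_{\alpha\beta}v_\sigma-w\Pi_{\alpha\beta}.
\end{equation}
We also set
\[
\mu_U=-(n\cdot\partial_\alpha U)\tau^\alpha,\qquad A_U=\partial_\alpha U\otimes\tau^\alpha+\mu_U\otimes n,\qquad \KL U=h^{-1}U+t\mu_U .
\]
Note that $\sym A_U=q_U$. The field $\KL U$ is the scaled Kirchhoff--Love extension of $U$.

\begin{lemma}\label{lem:KL}
For $U\in H^2(\omega;\R^3)$ we have, almost everywhere in $\Omega$,
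\[
\nabla_h\KL U=h^{-1}A_U-tb_U+O(|q_U|+h|b_U|).
\]
\end{lemma}

\begin{proof}
By \eqref{grad}, the matrix $\nabla_h\KL U-h^{-1}A_U$ annihilates $n$ and maps $\tau_\alpha+ht\partial_\alpha n$ to $t(\partial_\alpha\mu_U-A_U\partial_\alpha n)$. Differentiating $n\cdot\mu_U=0$ shows that the vector in brackets is tangential. Differentiating $\tau_\beta\cdot\mu_U=-n\cdot\partial_\beta U$ shows that its product with $\tau_\beta$ is $-(b_U)_{\alpha\beta}-2\tau_\beta\cdot q_U\partial_\alpha n$.
\end{proof}

\subsection{Oscillating displacements and asymptotic directions}

Displacements in this subsection may be complex valued. For $\kappa\in\R^2\setminus\{0\}$ let $\kappa^\perp=(\kappa_2,-\kappa_1)$.

\begin{lemma}\label{lem:X}
Let $B$ be a smooth symmetric matrix field on $\overline\omega$. Assume that $B(\kappa^\perp,\kappa^\perp)\equiv0$, or that $\Pi(\kappa^\perp,\kappa^\perp)$ has no zero in $\supp B$. Then there are smooth displacements $X^\delta$, supported in $\supp B$, such that as $\delta\to0$
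\[
q_{X^\delta}=Be^{i\kappa\cdot x/\delta}+O(\delta)\ \text{ uniformly},\qquad\|X^\delta\|_{C^2}=O(\delta^{-2}).
\]
\end{lemma}

\begin{proof}
The matrices $\sym(\kappa\otimes v)$ are exactly the symmetric forms vanishing on $(\kappa^\perp,\kappa^\perp)$. Hence $B=i\sym(\kappa\otimes v)-w\Pi$ with smooth $v,w$ supported in $\supp B$. Take $X^\delta=(\delta v_\alpha\tau^\alpha+wn)e^{i\kappa\cdot x/\delta}$ and use \eqref{q}.
\end{proof}

After a linear change of coordinates of determinant one we have $\kappa=(0,1)$ and $\kappa^\perp=(1,0)$. We call such coordinates \emph{adapted} to $\kappa$. In them we write $M=\Pi_{12}$, $N=\Pi_{22}$, $m=M/J$, $\mathbf p=(2M,N)$ and
\[
\ell v=\partial_1v_1-\Gamma^\sigma_{11}v_\sigma,\qquad
Lv=\big(\partial_2v_1+\partial_1v_2-2\Gamma^\sigma_{12}v_\sigma,\ \partial_2v_2-\Gamma^\sigma_{22}v_\sigma\big).
\]
For a displacement of the form
\begin{equation}\label{wave}
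U=\e^2(\e v_\alpha\tau^\alpha+\phi n)\,e^{ix_2/\e}
\end{equation}
formula \eqref{q} gives
\begin{align}
e^{-ix_2/\e}(q_U)_{11}&=\e^3\ell v-\e^2\Pi_{11}\phi,\label{q11}\\
e^{-ix_2/\e}\big(2(q_U)_{12},(q_U)_{22}\big)&=\e^2\big((i+\e L)v-\phi\mathbf p\big).\label{q12}
\end{align}
The formal inverse of $i+\e L$ is $-i\sum_j(i\e L)^j$. Eliminating $v$ therefore leads to the differential operators
\[
T_j\phi=-i\,\ell\,(iL)^j(\phi\mathbf p),\qquad j\ge0 .
\]

\begin{definition}\label{def:P}
Assume that $\Pi\ne0$ almost everywhere. Set $r=4$ if $K\equiv0$, and $r=3$ otherwise. A frequency $\kappa$ is \emph{resonant} if $\Pi(\kappa^\perp,\kappa^\perp)\equiv0$. For resonant $\kappa$ we define, in adapted coordinates,
\[
P_\kappa\phi=\begin{cases}-iJ\,\big(2m\,\partial_1\phi+(\partial_1m)\phi\big)&\text{if }r=3,\\[2pt] N\,\big(\partial_1^2\phi-\Gamma^1_{11}\partial_1\phi\big)&\text{if }r=4.\end{cases}
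\]
\end{definition}

For resonant $\kappa$ the $x_1$-lines are asymptotic curves and $m^2=-K$.

\begin{lemma}\label{lem:P}
Let $\kappa$ be resonant. If $r=3$, then $T_0=P_\kappa$. If $r=4$, then $T_0=0$, $T_1=P_\kappa$ and
\begin{equation}\label{dev}
M=0,\qquad\Gamma^2_{11}=0,\qquad\partial_1N=\Gamma^2_{12}N .
\end{equation}
The operator $P_\kappa$ does not depend on the choice of adapted coordinates.
\end{lemma}

\begin{proof}
Since $\Pi_{11}=0$, the Codazzi equations read
\[
\partial_1M=(\Gamma^1_{11}-\Gamma^2_{12})M+\Gamma^2_{11}N,\qquad
\partial_1N-\partial_2M=(\Gamma^1_{12}-\Gamma^2_{22})M+\Gamma^2_{12}N .
\]
The first of them and the identity $\Gamma^1_{11}+\Gamma^2_{12}=\partial_1J/J$ give
\[
iT_0\phi=2\partial_1(M\phi)-2\Gamma^1_{11}M\phi-\Gamma^2_{11}N\phi=J\big(2m\,\partial_1\phi+(\partial_1m)\phi\big).
\]
If $r=4$, then $M=0$ and $N\neq0$ almost everywhere, so the Codazzi equations imply \eqref{dev}. Consequently
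\[
T_1\phi=(\partial_1-\Gamma^1_{11})(\partial_1-2\Gamma^2_{12})(N\phi)
=N(\partial_1-\Gamma^1_{11}+\Gamma^2_{12})(\partial_1-\Gamma^2_{12})\phi .
\]
This equals $P_\kappa\phi$, because the Gauss equation reduces to $\partial_1\Gamma^2_{12}+(\Gamma^2_{12})^2-\Gamma^1_{11}\Gamma^2_{12}=0$. Two systems of adapted coordinates differ by a shear $x_1\mapsto x_1+cx_2$. It preserves $\partial_1$, $J$ and $M$, and under \eqref{dev} also $N$ and $\Gamma^1_{11}$.
\end{proof}

\section{Elasticity framework and main results}\label{s3}

\begin{definition}[admissible composite]
An admissible composite is a family of Borel functions $W^h:\Omega\times\R^{3\times3}\to[0,\infty]$ such that, for all $h,x,t$,
\begin{enumerate}[(W1)]
\item $W^h(x,t,RF)=W^h(x,t,F)$ for all $R\in\SO$;
\item $W^h(x,t,F)\ge c_0\dist^2(F,\SO)$;
\item $|W^h(x,t,\Id+G)-\Q^h(x,t,G)|\le\vartheta(|G|)|G|^2$, where $\Q^h(x,t,\cdot)$ is a quadratic form with $\Q^h(x,t,G)\le C_0|G|^2$.
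\end{enumerate}
Here $c_0,C_0>0$ are fixed, and $\vartheta:[0,\infty)\to[0,\infty]$ is nondecreasing with $\vartheta(0+)=0$.
\end{definition}

It follows that $\Q^h(G)=\Q^h(\sym G)\ge c_0|\sym G|^2$; we often omit the arguments $x,t$. In terms of $y=u\circ\Psi_h$ the energy \eqref{intro} is
\[
\II^h(y)=\frac1{h^4}\int_\Omega W^h(\nabla_hy)\,\frac{\det\nabla\Psi_h}{hJ},\qquad\text{where }\ \frac{\det\nabla\Psi_h}{hJ}=1+O(h).
\]
Let $\mathcal V=\{V\in H^2(\omega;\R^3):q_V=0\}$ be the space of infinitesimal bendings, and let $\mathcal B$ be the $L^2$-closure of $\{q_w:w\in H^1(\omega;\R^3)\}$. For $(V,B)\in\mathcal V\times\mathcal B$ we write $y^h\to(V,B)$ if
\[
V^h:=h^{-1}(\bar y^h-\psi)\to V\ \text{ in }H^1,\qquad h^{-1}q_{V^h}\weak B\ \text{ in }L^2 .
\]
By (W2) and \cite[Theorem 2.1]{LMP}, every sequence of bounded energy has a subsequence which converges in this sense after composition with rigid motions. The associated limit strain is
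\[
E_{V,B}=B+\tfrac12(dV)^2-tb_V .
\]

\begin{definition}
The functionals $\II^h$ \emph{$\Gamma$-converge} to $\II:\mathcal V\times\mathcal B\to\R$ if $\liminf\II^h(y^h)\ge\II(V,B)$ whenever $y^h\to(V,B)$, and if every $(V,B)$ is the limit of a sequence with $\II^h(y^h)\to\II(V,B)$. We call $\II$ \emph{local} if
\begin{equation}\label{local}
\II(V,B)=\int_Sf\big(x,B+\tfrac12(dV)^2,-b_V\big)
\end{equation}
for a Carath\'eodory function $f$ on $\omega\times\QQ\times\QQ$ which is bounded on bounded sets.
\end{definition}

Our first main result concerns arbitrary composites.

\begin{theorem}\label{thm:local}\
\begin{enumerate}[(i)]
\item (locality). Assume that almost every point of $\omega$ has a neighbourhood on which $K>0$ or on which $\Pi=0$. Then, for every admissible composite, a subsequence of $\II^h$ $\Gamma$-converges to a local functional. Its density $f(x,\cdot,\cdot)$ is a quadratic form, and
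\[
c_0\big(|q^1|^2+\tfrac1{12}|q^2|^2\big)\le f(x,q^1,q^2)\le C_0\big(|q^1|^2+\tfrac1{12}|q^2|^2\big).
\]
\item (nonlocality). Assume that $K\le0$ and $\Pi\neq0$ on a nonempty open set, and let $a_1>1$. Then there is a composite of the two phases $\dist^2(\cdot,\SO)$ and $a_1\dist^2(\cdot,\SO)$ for which no subsequence of $\II^h$ $\Gamma$-converges to a local functional.
\end{enumerate}
\end{theorem}

\begin{remark}
If the hypothesis of (ii) fails, then $K\geq0$, and $\Pi=0$ in the interior of $\{K=0\}$. Hence exactly one of the two hypotheses holds whenever the boundary of $\{K=0\}$ is a null set. In particular, a real analytic surface falls under (i) if it is planar or $K>0$ almost everywhere, and under (ii) in every other case.
\end{remark}

We turn to periodic materials.

\begin{assumption}[periodic material]\label{ass:per}
The composite is admissible, and $\Q^h(x,t,G)=\Q(x,t,x/\e,G)$. The quadratic forms $\Q(x,t,y,\cdot)$ are uniformly bounded, uniformly positive on symmetric matrices, continuous in $(x,t)\in\overline\Omega$ and measurable in $y\in\Y$. The period $\e=\e(h)$ tends to zero, $h/\e^2\to0$, and the limit $\gamma=\lim h/\e^r$ exists in $[0,\infty]$.
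\end{assumption}

\begin{assumption}[surface]\label{ass:S}
We have $\Pi\not\equiv0$. For each frequency $\kappa$ the function $\Pi(\kappa^\perp,\kappa^\perp)$ vanishes either identically or only on a null set. If there is a resonant frequency, the same alternative holds for $K$.
\end{assumption}

Assumption \ref{ass:S} implies that $\Pi\neq0$ almost everywhere. It is satisfied whenever $\psi$ is real analytic and $S$ is not planar.

\begin{definition}[relaxation fields]
Let $\mathcal R_\gamma$ be the space of pairs
\[
(\dot B,\varphi)\in L^2(\omega;\dot L^2(\Y;\QQ))\times L^2(\omega;\dot H^2(\Y))
\]
such that $\varphi_\kappa=0$ for every non-resonant frequency, and
\begin{equation}\label{constraint}
P_\kappa\varphi_\kappa=\gamma\,\dot B_\kappa(\kappa^\perp,\kappa^\perp)\quad\text{in }\mathcal D'(\omega)
\end{equation}
for every resonant one. For $\gamma=\infty$ equation \eqref{constraint} means $\dot B_\kappa(\kappa^\perp,\kappa^\perp)=0$.
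\end{definition}

For $q\in\QQ$ put $\Q_2(x,t,y,q)=\min_{d\in\R^3}\Q(x,t,y,q+\sym(d\otimes n))$, and define
\begin{equation}\label{limit}
\II_\gamma(V,B)=\min_{(\dot B,\varphi)\in\mathcal R_\gamma}\int_\Omega\int_\Y\Q_2\big(x,t,y,E_{V,B}+\dot B-t\nabla_y^2\varphi\big)\,dy .
\end{equation}
The minimum is attained because $\mathcal R_\gamma$ is closed and the integral is coercive. Our second main result is the following.

\begin{theorem}\label{thm:periodic}
Let Assumptions \ref{ass:per} and \ref{ass:S} hold. In the case where there is a resonant frequency, $K\not\equiv0$ and $K$ has a zero in $\overline\omega$, assume also that $h\ge\e^k$ for some fixed $k$. Then:
\begin{enumerate}[(i)]
\item (lower bound). If $y^h\to(V,B)$, then $\liminf\II^h(y^h)\ge\II_\gamma(V,B)$.
\item (recovery sequence). For every $(V,B)\in\mathcal V\times\mathcal B$ there are $y^h\to(V,B)$ with $\II^h(y^h)\to\II_\gamma(V,B)$.
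\end{enumerate}
\end{theorem}

\begin{remark}
Without resonant frequencies, $\varphi=0$ and $\dot B$ is free, so \eqref{limit} is the formula found for convex shells in \cite{HV}. For $\gamma=\infty$ the minimization is again pointwise in $x$. In the remaining cases \eqref{constraint} couples the cell problems along asymptotic curves. No boundary conditions are imposed on $\varphi$.
\end{remark}

\begin{remark}
Consider the cylinder $\psi(x)=(x_1,\cos x_2,\sin x_2)$ over $\omega=(0,1)^2$, with any thickness $h\ll\e^4$. Let $c$ be $1$-periodic, equal to $1$ and $-1$ on the two half periods, and let
\[
W^h=\big(1+\tfrac12\operatorname{sgn}(t)\,c(x_2/\e)\big)\dist^2(\cdot,\SO).
\]
Then $\int_I\Q_2(q^1+tq^2)\,dt=|q^1|^2+\frac c4\,q^1:q^2+\frac1{12}|q^2|^2$. In $\mathcal R_0$ the field $\dot B$ is free, while $\varphi$ is independent of $y_1$ and affine in $x_1$. Write $E=B+\frac12(dV)^2$, and let $\mathsf P$ be the $L^2$-projection onto functions affine in $x_1$. The Euler--Lagrange equations of \eqref{limit} are solved by $\dot B=\frac c8b_V$ and $\partial_{y_2}^2\varphi=\frac{3c}2\mathsf PE_{22}$. Therefore
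\begin{multline}\label{example}
\II_0(V,B)=\int_S\Big(|E|^2+\frac{13}{192}|b_V|^2\Big)\\
-\frac3{16}\int_{(0,1)^3}\big(1+3(2s-1)(2s'-1)\big)E_{22}(s,x_2)E_{22}(s',x_2)\,ds\,ds'\,dx_2 .
\end{multline}
Here $\mathcal B=L^2(\omega;\QQ)$ by Lemma \ref{lem:solve}, so $E_{22}$ is arbitrary. Thus strains with disjoint supports interact along the rulings.
\end{remark}

\subsection{Correctors and linearization}

\begin{definition}
A sequence $(z^h)\subset H^1(\Omega;\R^3)$ is a \emph{corrector} if $e_h(z^h)$ is bounded in $L^2$ and
\[
h\|z^h\|+h\|\nabla_hz^h\|\to0,\qquad q_{\bar z^h}\weak0\ \text{ in }L^2 .
\]
It is \emph{regular} if, in addition, $e_h(z^h)$ is bounded in $L^\infty$ and $h\nabla_hz^h\to0$ in $L^\infty$.
\end{definition}

By \eqref{grad},
\begin{equation}\label{qbar}
\Big\|q_{\bar z}-\int_Ie_h(z)_{\tan}\,dt\Big\|\le Ch\|\nabla_hz\| .
\end{equation}
Regular correctors form a linear space. By Lemma \ref{lem:KL} it contains every sequence $\KL U^h+\rho^h$ such that
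\begin{equation}\label{regular}
\begin{gathered}
\nabla^2U^h,\ h^{-1}q_{U^h}\text{ and }\nabla_h\rho^h\text{ are bounded in }L^\infty,\\
U^h\to0\text{ in }W^{1,\infty},\qquad\rho^h\to0\text{ in }L^\infty,\qquad h^{-1}q_{U^h}\weak0 .
\end{gathered}
\end{equation}

The next proposition holds for every surface and every admissible composite.

\begin{proposition}\label{prop:lin}
Let $(V,B)\in\mathcal V\times\mathcal B$.
\begin{enumerate}[(i)]
\item If $y^h\to(V,B)$ with bounded energy, then there are a corrector $(z^h)$ and sets $Z_h\subset\Omega$ with $|Z_h|\to0$ such that
\[
\II^h(y^h)\ge\int_{\Omega\setminus Z_h}\Q^h\big(E_{V,B}+e_h(z^h)\big)-o(1).
\]
\item Let $c\ge0$. Suppose that, for every $\eta>0$, every subsequence has a further subsequence along which some regular corrector satisfies
\[
\limsup\int_\Omega\Q^h\big(E_{V,B}+e_h(z^h)\big)\le c+\eta .
\]
Then there are $y^h\to(V,B)$ with $\limsup\II^h(y^h)\le c$.
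\end{enumerate}
\end{proposition}

\begin{proof}
Extend $V$ to $H^2(\R^2;\R^3)$ and let $v^h=\varrho_{h^{3/2}}*V$. Then $v^h\to V$ in $H^2$, and on $\omega$
\[
\|q_{v^h}\|\le Ch^{3/2},\quad\|\nabla v^h\|_{L^\infty}+\|\nabla^2v^h\|_{L^4}\le Ch^{-3/4},\quad\|\nabla^2v^h\|_{L^\infty}\le Ch^{-3/2}.
\]
Since $(A_V^TA_V)_{\tan}=(dV)^2$, there is $d\in L^2(\omega;\R^3)$ with $2\sym(d\otimes n)=(dV)^2-A_V^TA_V$. Choose smooth $w^h,d^h$ with $q_{w^h}\to B$ and $d^h\to d$ in $L^2$, so slowly that $h\|w^h\|_{C^2}+h\|d^h\|_{C^1}\to0$. By Lemma \ref{lem:KL}, the fields $z_0^h=\KL(v^h+hw^h)+htd^h$ satisfy
\begin{equation}\label{z0}
\begin{gathered}
h\nabla_hz_0^h\to A_V\text{ in }L^4,\qquad h^2\nabla_hz_0^h\to0\text{ in }L^\infty,\qquad h\bar z_0^h\to V\text{ in }H^1,\\
q_{\bar z_0^h}\to B\quad\text{and}\quad e_h(z_0^h)+\tfrac12A_V^TA_V\to E_{V,B}\quad\text{in }L^2 .
\end{gathered}
\end{equation}

(i) By \cite[Lemma 3.1]{LMP} there are $R^h\in H^1(\omega;\SO)$ such that $h^{-1}\nabla R^h$ and $G^h=h^{-2}((R^h)^T\nabla_hy^h-\Id)$ are bounded in $L^2$. Put $A^h=(R^h-\Id)/h$. Averaging \eqref{grad} in $t$ gives $\|\partial_\alpha V^h-A^h\tau_\alpha\|\le Ch$. Since $R^h$ is a rotation, $|A^h|\le C\sum_\alpha|A^h\tau_\alpha|$. Hence $A^h$ is bounded in $H^1$. From $2\sym A^h=-h(A^h)^TA^h$ we see that its limit points are skew, and they map $\tau_\alpha$ to $\partial_\alpha V$. Thus $A^h\to A_V$ in $L^4$.

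Define $z^h$ by $y^h=\Psi_h+h^2(z_0^h+z^h)$. Then
\[
h\nabla_h(z_0^h+z^h)=A^h+hR^hG^h,\qquad\sym(R^hG^h)=e_h(z_0^h+z^h)+\tfrac12(A^h)^TA^h .
\]
Together with \eqref{z0} and $\|z-\bar z\|\le Ch\|\nabla_hz\|$, this shows that $(z^h)$ is a corrector and that $\sym(R^hG^h)=E_{V,B}+e_h(z^h)+o(1)$ in $L^2$. Let $Z_h=\{|G^h|>1/h\}\cup\{|R^h-\Id|>h^{1/2}\}$. Then $|Z_h|\to0$. Outside $Z_h$, (W1) and (W3) give $h^{-4}W^h(\nabla_hy^h)\ge\Q^h(R^hG^h)-o(1)|G^h|^2$ uniformly. The claim follows.

(ii) For a regular corrector let $y^h=\Psi_h+h^2(z_0^h+z^h)$ and $F^h=\nabla_hy^h$. By \eqref{z0} we have $y^h\to(V,B)$, $F^h\to\Id$ uniformly, and
\[
\frac{(F^h)^TF^h-\Id}{2h^2}=E_{V,B}+e_h(z^h)+o(1)\quad\text{in }L^2 .
\]
The polar decomposition, (W1) and (W3) yield
\[
\II^h(y^h)=\int_\Omega\Q^h\big(E_{V,B}+e_h(z^h)\big)+o(1).
\]
If $\eta\le1$, coercivity and \eqref{qbar} show that $h^{-1}q_{V^h}$ eventually lies in a ball of $L^2$ which depends only on $V,B,c$. Let $\mathrm d$ metrize the weak topology of this ball. By hypothesis, the infimum of
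\[
\|V^h-V\|_{H^1}+\mathrm d(h^{-1}q_{V^h},B)+(\II^h(y^h)-c)_+
\]
over all $y^h$ with $h^{-1}q_{V^h}$ in the ball tends to zero along the whole sequence. It remains to take almost minimizers.
\end{proof}

\section{Two-scale compactness and lower bound}\label{s4}

We first separate the Kirchhoff--Love part of a corrector. Let $\omega_h=\{x\in\omega:\dist(x,\partial\omega)>4h\}$. Local convergence always refers to the variable $x$.

\begin{lemma}\label{lem:dec}
Let $(z^h)$ be a corrector. On $\omega_h\times I$ put $U^h=h\varrho_h*\bar z^h$ and $\zeta^h=z^h-\KL U^h$. Then, with norms taken over this set,
\begin{equation}\label{decbound}
\|\nabla^2U^h\|+h^{-1}\|q_{U^h}\|+\|\nabla_h\zeta^h\|+h^{-1}\|\zeta^h\|\le C .
\end{equation}
Moreover $U^h\weak0$ in $H^2_{\rm loc}$, $h^{-1}q_{U^h}\weak0$ in $L^2_{\rm loc}$, and
\begin{equation}\label{dec}
e_h(z^h)=h^{-1}q_{U^h}-tb_{U^h}+e_h(\zeta^h)+o(1)\quad\text{in }L^2_{\rm loc}.
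\end{equation}
In particular $e_h(z^h)_{\tan}\weak0$ in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
Cover $\omega_h$ by discs of radius $h$ whose doubles $D_j$ lie in $\omega$ and have bounded overlap. After dilation by $1/h$, the sets $\Psi_h(D_j\times I)$ are uniformly Lipschitz domains of unit size. By the inequalities of Korn and Poincar\'e, on $D_j\times I$ we have $z^h=A\Psi_h+c+z'$, where $A$ and $c$ are constant, $A$ is skew, and
\[
\|\nabla_hz'\|+h^{-1}\|z'\|\le C\|e_h(z^h)\|,\qquad\|A\|\le C\|\nabla_hz^h\| .
\]
These norms are taken over $D_j\times I$. On the smaller disc, $U'=h\varrho_h*\bar z'$ satisfies $\|\nabla^lU'\|\le Ch^{2-l}\|e_h(z^h)\|$ for $l\le2$. So $z'$ contributes at most $C\|e_h(z^h)\|$ to the left side of \eqref{decbound} there. The rigid part contributes $h(A\psi+c)$ to $U^h$, up to an error $O(h^3|A|)$ in $C^2$. Since $q_{A\psi+c}=0$ and $\KL(h(A\psi+c))=A\Psi_h+c$, its contribution to \eqref{decbound} is at most $Ch\|A\|$. Summing the squares gives \eqref{decbound}.

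We have $\|U^h\|\le Ch\|z^h\|\to0$ and $h^{-1}q_{U^h}=q_{\bar z^h}-q_{\bar\zeta^h}$. This gives the weak convergences, and \eqref{dec} follows from Lemma \ref{lem:KL}.
\end{proof}

\begin{proposition}\label{prop:ts}
Let $\Pi\ne0$ almost everywhere, $\e\to0$, $h/\e^2\to0$ and $h/\e^r\to\gamma$. Let $(z^h)$ be a corrector. Along a subsequence, $e_h(z^h)_{\tan}$ converges weakly two-scale to $\dot B-t\nabla^2_y\varphi$, where $\dot B\in L^2(\omega;\dot L^2(\Y;\QQ))$ and $\varphi\in L^2(\omega;\dot H^2(\Y))$. For every frequency, $\Pi(\kappa^\perp,\kappa^\perp)\varphi_\kappa=0$. For every resonant frequency, \eqref{constraint} holds.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:dec} and \ref{lem:ts} we may assume that, locally in $\omega$, $h^{-1}q_{U^h}$ and $\nabla^2U^h$ converge weakly two-scale to $\dot B$ and $\nabla_y^2\Phi$. Here $\dot B$ and $\Phi$ have mean zero in $y$. The limits are square integrable on $\omega\times\Y$ by \eqref{decbound}. Then $b_{U^h}$ has the two-scale limit $\nabla_y^2\varphi$, where $\varphi=n\cdot\Phi$. Since $\|\zeta^h\|=o(\e)$, integration by parts in $x$ shows that $e_h(\zeta^h)_{\tan}$ has two-scale limit zero. The first claim now follows from \eqref{dec}.

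For the other claims we work with distributions, writing $O(\delta)$ for a sequence whose action on each test function is $O(\delta)$. Let $D$ be a differential operator with smooth coefficients and let $(i+\e D)v^h=g^h$. For every $l$,
\[
v^h=-i\sum_{j<l}(i\e D)^jg^h+(i\e D)^lv^h .
\]
If $g^h=O(1)$ and $v^h=O(\e^{-3})$, the choice $l=5$ gives
\begin{equation}\label{neumann}
v^h=-ig^h+\e Dg^h+O(\e^2).
\end{equation}

Fix a frequency $\kappa$ and use adapted coordinates. The fields $F^h=\e^{-2}e^{-ix_2/\e}U^h$ satisfy
\[
(i+\e\partial_2)^2F^h=e^{-ix_2/\e}\partial_2^2U^h\weak-\Phi_\kappa .
\]
Two applications of \eqref{neumann} show that $F^h\to\Phi_\kappa$ in $\mathcal D'$. Write $U^h$ in the form \eqref{wave}, with amplitudes $v^h$ and $\phi^h$. Then $\phi^h=n\cdot F^h\to\varphi_\kappa$ in $\mathcal D'$, and $v^h=O(\e^{-3})$. Also $B^h:=h^{-1}e^{-ix_2/\e}q_{U^h}\weak\dot B_\kappa$. From \eqref{q12} and \eqref{neumann},
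\[
v^h=-i\phi^h\mathbf p+\e L(\phi^h\mathbf p)+O(\e^2+h/\e^2).
\]
Inserting this in \eqref{q11}, we obtain
\begin{equation}\label{master}
hB^h_{11}=-\e^2\Pi_{11}\phi^h+\e^3T_0\phi^h+\e^4T_1\phi^h+O(\e^5+h\e).
\end{equation}
Division by $\e^2$ gives $\Pi_{11}\varphi_\kappa=0$. If $\kappa$ is resonant, Lemma \ref{lem:P} turns \eqref{master} into
\[
hB^h_{11}=\e^rP_\kappa\phi^h+O(\e^{r+1}+h\e).
\]
Dividing by $\max\{h,\e^r\}$ and passing to the limit proves \eqref{constraint}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}(i)]
We may assume that $\II^h(y^h)$ has a finite limit. Take $z^h$ and $Z_h$ from Proposition \ref{prop:lin}(i), and $(\dot B,\varphi)$ from Proposition \ref{prop:ts}. By Assumption \ref{ass:S} this pair lies in $\mathcal R_\gamma$. Since $|Z_h|\to0$, the sequence $1_{\Omega\setminus Z_h}(E_{V,B}+e_h(z^h)_{\tan})$ has the two-scale limit $E_{V,B}+\dot B-t\nabla_y^2\varphi$. We conclude by the inequality $\Q(G)\ge\Q_2(G_{\tan})$ for symmetric $G$ and Lemma \ref{lem:ts}.
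\end{proof}

\section{Upper bound}\label{s5}

A smooth pair $(\dot B,\varphi)$ with mean zero in $y$ is called \emph{attainable} if there are displacements $U^h$, bounded in $C^2(\overline\omega)$ and tending to zero in $C^1(\overline\omega)$, such that
\[
h^{-1}q_{U^h}-\dot B(x,x/\e)\to0,\qquad b_{U^h}-\nabla_y^2\varphi(x,x/\e)\to0\qquad\text{uniformly}.
\]
Attainable pairs form a linear space, which is stable under taking real parts. We will show that it contains a dense subset of $\mathcal R_\gamma$. By Fourier truncation it suffices to consider one complex mode $(\dot B_\kappa,\varphi_\kappa)e^{i\kappa\cdot y}$.

In the next three lemmas $\kappa$ is resonant, the coordinates are adapted to it, and $P=P_\kappa$. For $\phi\in C^\infty(\overline\omega)$ and $k\ge2$, let $U_k^\e[\phi]$ be the displacement \eqref{wave} with $v=-i\sum_{j\le k}(i\e L)^j(\phi\mathbf p)$. It is bounded in $C^2$ and tends to zero in $C^1$. By \eqref{q11} and \eqref{q12},
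\begin{equation}\label{wkb}
\begin{aligned}
q_{U_k^\e[\phi]}&=e^{ix_2/\e}\Big(\sum_{j\le k}\e^{j+3}T_j\phi\ \tau^1\otimes\tau^1+\e^{k+3}R_k\phi\Big),\\
b_{U_k^\e[\phi]}&=-e^{ix_2/\e}\phi\ \tau^2\otimes\tau^2+O(\e),
\end{aligned}
\end{equation}
where $R_k$ is a differential operator independent of $\e$.

\begin{lemma}\label{lem:att}
Let $\gamma\in(0,\infty]$. A mode whose coefficients are smooth on $\overline\omega$ and satisfy \eqref{constraint} is attainable, by displacements supported in the support of the coefficients.
\end{lemma}

\begin{proof}
By \eqref{wkb} and Lemma \ref{lem:P}, $U_2^\e[\varphi_\kappa]$ produces $\varphi_\kappa$ and the component $(\dot B_\kappa)_{11}=\gamma^{-1}P\varphi_\kappa$. The other components of $\dot B_\kappa$ are produced by $hX^\e$, with $X^\e$ from Lemma \ref{lem:X}. This displacement tends to zero in $C^2$ because $h\ll\e^2$.
\end{proof}

By Sard's theorem, the values of $x_2$ at the corners of $\partial\omega$ and at its points with horizontal tangent form a compact null set. Over the complement of this set, $\omega$ is a countable disjoint union of \emph{strips}
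\[
\Sigma=\{x:\ x_2\in\Theta,\ s_-(x_2)<x_1<s_+(x_2)\},
\]
where $\Theta$ is an open interval and the graphs of the smooth functions $s_\pm$ lie in $\partial\omega$. The horizontal sections of $\Sigma$ are called chords. Let $C_\Sigma^\infty$ be the space of functions on $\Sigma$ which are smooth up to both graphs and vanish for $x_2$ outside a compact subset of $\Theta$. Extended by zero, they belong to $C^\infty(\overline\omega)$.

A strip is \emph{nondegenerate} if the leading coefficient of $P$ has no zero on any of its closed chords. The chords whose closures contain no such zero fill an open set $\omega_*$, which is a countable disjoint union of nondegenerate strips.

\begin{lemma}\label{lem:core}
Let Assumption \ref{ass:S} hold.
\begin{enumerate}[(i)]
\item $C^\infty(\overline\omega)$ is dense in $\{\phi\in L^2:P\phi\in L^2\}$ for the graph norm.
\item The kernel of $P$ in $L^2$ is the closed span of its intersections with the spaces $C_\Sigma^\infty$, for $\Sigma$ nondegenerate.
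\item $P(C^\infty_\Sigma)=C^\infty_\Sigma$ for nondegenerate $\Sigma$, and $P(C^\infty(\overline\omega))$ is dense in $L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restriction to a strip and multiplication by a cut-off in $x_2$ commute with $P$. An affine substitution in $x_1$, depending on $x_2$, turns a strip into $(0,1)\times\Theta$. On a nondegenerate strip, $P$ then becomes a smooth family of regular ordinary differential operators of order $r-2$ on $[0,1]$. Solving initial value problems gives the first part of (iii). After a cut-off in $x_2$, a function with $\phi,P\phi\in L^2$ lies in $L^2(\Theta;H^{r-2}(0,1))$, where smooth functions are dense. If $P\phi=0$, it is a combination of a smooth fundamental system with coefficients in $L^2(\Theta)$. This proves (i) and (ii) for functions vanishing outside $\omega_*$.

Let $r=4$. By \eqref{dev}, on each closed chord $N$ vanishes everywhere or nowhere. Hence $\omega_*$ has full measure, and the proof is complete.

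Let $r=3$, so that $m\neq0$ almost everywhere. Take a smooth function $\chi$ on $\R$ which vanishes near $0$ and equals $1$ outside $[-1,1]$. If $\phi,P\phi\in L^2$, then $\phi_\delta=\chi(m/\delta)\phi$ tends to $\phi$ in $L^2$. Moreover,
\[
P\phi_\delta=\chi(m/\delta)P\phi-2iJ\,\frac m\delta\,\chi'(m/\delta)\,(\partial_1m)\,\phi\to P\phi
\]
in $L^2$ by dominated convergence. Since $\partial_1\phi_\delta\in L^2$, we can approximate $\phi_\delta$ strip by strip as above. This proves (i).

If $P\phi=0$, then on almost every chord $\phi$ is a constant multiple of $|m|^{-1/2}$ on each component of $\{m\ne0\}$. If the closed chord contains a zero of $m$, then each component ends at a zero. As $m$ is Lipschitz, $1/|m|$ is not integrable there, and the constant vanishes. So $\phi=0$ outside $\omega_*$, which proves (ii).

Finally, let $g$ be orthogonal to $P(C^\infty(\overline\omega))$ in $L^2(dx)$. The operator $2m\partial_1+\partial_1m$ is formally skew-adjoint, so $P(Jg)=0$. Hence $g=0$ outside $\omega_*$. On $\omega_*$ it vanishes by the first part of (iii).
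\end{proof}

To allow arbitrarily small $h$ we need exact solutions of the strain equation.

\begin{lemma}\label{lem:solve}
There is an integer $k_0$ such that $q_X=G$ has a solution with $\|X\|_{C^2}\le C\|G\|_{C^{k_0}}$ in each of the following cases:
\begin{enumerate}[(a)]
\item $K<0$ on $\overline\omega$ and $G\in C^\infty(\overline\omega;\QQ)$;
\item $r=4$ and the entries of $G$ lie in $C^\infty_\Sigma$, with $\Sigma$ nondegenerate. Here $C$ depends on a compact subset of $\Theta$ outside of which $G$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X=v_\alpha\tau^\alpha+wn$ and use \eqref{q}. In case (b) we have \eqref{dev}. We find $v_1$ from the $11$-equation and then $v_2$ from the $12$-equation, by integration along the chords. The $22$-equation gives $w$, since $N\neq0$.

In case (a) we have $M\ne0$, and the $12$-equation gives $w$ in terms of $v$. With $c=N/(2M)$ and $u=v_2-cv_1$, the other two equations are equivalent to
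\[
\partial_1v_1=l_1(v_1,u,G),\qquad(\partial_2-c\,\partial_1)u=l_2(v_1,u,G),
\]
where $l_1,l_2$ are linear forms with smooth coefficients. Extend $c$, these coefficients and $G$ to $\R^2$ with compact support. For small $\delta>0$ the function $x_2+\delta x_1$ increases at a uniformly positive rate along both vector fields. With this function as time we have a diagonal hyperbolic system. Solve it with zero data on a level line lying below $\overline\omega$. The standard energy estimates give the bound.
\end{proof}

\begin{proposition}\label{prop:dense}
Under the hypotheses of Theorem \ref{thm:periodic}, the attainable pairs in $\mathcal R_\gamma$ are dense in $\mathcal R_\gamma$.
\end{proposition}

\begin{proof}
If $\kappa$ is not resonant, then $\{\Pi(\kappa^\perp,\kappa^\perp)\ne0\}$ is open and has full measure. Every mode $(\dot B_\kappa,0)$ with $\dot B_\kappa$ smooth and compactly supported in this set is attained by $hX^\e$. If $\kappa$ is resonant and $\gamma>0$, we use Lemma \ref{lem:att}, together with Lemma \ref{lem:core}(i) when $\gamma<\infty$.

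Let $\kappa$ be resonant and $\gamma=0$. Then $\dot B_\kappa$ is free and $P\varphi_\kappa=0$. The displacement $h\e^{-r}U_2^\e[\phi]$ tends to zero in $C^2$ and produces $(\dot B_\kappa)_{11}=P\phi$. By Lemmas \ref{lem:core}(iii) and \ref{lem:X}, a dense set of modes $(\dot B_\kappa,0)$ is attainable.

By Lemma \ref{lem:core}(ii) it remains to attain $(0,\phi_0)$, where $\phi_0\in C_\Sigma^\infty$, $\Sigma$ is nondegenerate and $P\phi_0=0$. Using Lemma \ref{lem:core}(iii), choose $\phi_1,\dots,\phi_k\in C_\Sigma^\infty$ successively with
\[
P\phi_l=-\sum_{j=1}^lT_{r-3+j}\,\phi_{l-j}.
\]
Let $U^\e=U_k^\e[\sum_{l\le k}\e^l\phi_l]$. By \eqref{wkb}, $b_{U^\e}$ has the required form and
\[
q_{U^\e}=\e^{k+3}e^{ix_2/\e}G^\e,
\]
where $G^\e$ is a polynomial in $\e$ whose coefficients have entries in $C_\Sigma^\infty$. If $h\ge\e^k$, then $h^{-1}q_{U^\e}\to0$ and we are done. In the cases where the theorem assumes no such bound, Lemma \ref{lem:solve} applies. Take $k\ge k_0$ and solve $q_X=q_{U^\e}$ with $\|X\|_{C^2}\le C\e^{k+3-k_0}\to0$. Then $U^\e-X$ is an exact infinitesimal bending, and it attains $(0,\phi_0)$.
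\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}(ii)]
Let a real pair $(\dot B,\varphi)$ be attained by $U^h$, and let $d\in C^\infty(\overline\Omega\times\Y;\R^3)$. By \eqref{regular},
\[
z^h=\KL U^h+h\int_0^td(x,s,x/\e)\,ds
\]
is a regular corrector. Since $h\ll\e$, Lemmas \ref{lem:KL} and \ref{lem:ts} give
\begin{equation}\label{rec}
\int_\Omega\Q^h\big(E_{V,B}+e_h(z^h)\big)\to\int_\Omega\int_\Y\Q\big(x,t,y,E_{V,B}+\dot B-t\nabla_y^2\varphi+\sym(d\otimes n)\big)\,dy .
\end{equation}
By Proposition \ref{prop:dense} and the density of smooth $d$ in $L^2$, the infimum of the right side over attainable pairs in $\mathcal R_\gamma$ and over $d$ is $\II_\gamma(V,B)$. Proposition \ref{prop:lin}(ii) and the lower bound finish the proof.
\end{proof}

\section{Convex shells with arbitrary microstructure}\label{s6}

In this section $S$ satisfies the hypothesis of Theorem \ref{thm:local}(i). The main step is to show that the strain of a corrector can be restricted to an arbitrary part of the shell.

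Call a sequence $(F^h)\subset L^2(\Omega;\R^{3\times3}_{\sym})$ \emph{reachable} if for every $\eta>0$ there is a regular corrector with $\limsup\|F^h-e_h(z^h)\|\le\eta$. Reachable sequences form a linear space, closed for the seminorm $\limsup\|\cdot\|$.

\begin{lemma}\label{lem:loc}
Let $(z^h)$ be a corrector. Along a subsequence there are sets $Z_h$ with $|Z_h|\to0$ such that $F^h=1_{\Omega\setminus Z_h}e_h(z^h)$ has the following properties: $|F^h|^2$ is equi-integrable, and $1_{\omega'}(x)F^h$ is reachable for every measurable $\omega'\subset\omega$.
\end{lemma}

\begin{proof}
Choose $Z_h$ by Lemma \ref{lem:bite}. Consider cut-offs $\chi\in C_c^\infty(D)$, where $D\Subset\omega$ is a small disc on whose closure $K>0$ or $\Pi=0$. There is a countable family of them whose finite sums approximate every $1_{\omega'}$ boundedly and in measure. By equi-integrability and a diagonal argument, it suffices to show for one such $\chi$ that $\chi F^h$ is reachable along a subsequence.

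\emph{Step 1: removal of an infinitesimal bending.} Let $U^h,\zeta^h$ be as in Lemma \ref{lem:dec}. We claim that on $D$
\begin{equation}\label{split}
U^h=f^hn+hv^h+Y^h,
\end{equation}
where $f^h\weak0$ in $H^2_{\rm loc}$, the tangential fields $v^h$ tend weakly to zero in $H^1$, $q_{Y^h}=0$ and $Y^h\to0$ in $C^2_{\rm loc}$. If $K>0$, we claim in addition that $\|f^h\|\le Ch$.

If $\Pi=0$, take $f^h=n\cdot U^h$ and apply Korn's inequality on the planar domain $\psi(D)$ to the tangential part of $U^h$.

If $K>0$, consider \eqref{q} modulo multiples of $\Pi$. This is a first order system of two equations for $(v_1,v_2)$. It is elliptic, because a nonzero matrix $\sym(\kappa\otimes v)$ is never definite. On a small disc it therefore has a bounded linear right inverse from $L^2$ to $H^1$, obtained by freezing the coefficients and summing a Neumann series. The remaining equation determines $w$ algebraically. Since $h^{-1}q_{U^h}\weak0$, we obtain $v^h\weak0$ in $H^1$ and $w^h\weak0$ in $L^2$ with $q_{v^h+w^hn}=h^{-1}q_{U^h}$. Put $f^h=hw^h$ and define $Y^h$ by \eqref{split}. Then $q_{Y^h}=0$ and $Y^h\to0$ in $L^2$. Interior elliptic estimates give $Y^h\to0$ in $C^\infty_{\rm loc}$. Hence $f^h=n\cdot(U^h-Y^h)\weak0$ in $H^2_{\rm loc}$, and the claim is proved.

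For tangential $v$ we have $\mu_v=(v\cdot\partial_\alpha n)\tau^\alpha$. Thus $\rho^h=\zeta^h+\KL(hv^h)$ tends to zero in $L^2(D\times I)$, and $\nabla_h\rho^h$ is bounded there. Now replace $f^h$ and $\rho^h$ by $\chi f^h$ and $\chi\rho^h$. Terms containing derivatives of $\chi$ tend to zero strongly. By Lemma \ref{lem:KL},
\begin{equation}\label{Lambda}
\chi e_h(z^h)=\Lambda_h(f^h,\rho^h)+o(1)\ \text{ in }L^2,\qquad\Lambda_h(f,\rho):=-h^{-1}f\,\Pi-t\nabla^2f+e_h(\rho).
\end{equation}

\emph{Step 2: truncation.} Put $\delta_h^2=h+\|f^h\|$ and $\delta_h'=h+\|\rho^h\|$. Both tend to zero, and $\delta_h^2\le Ch$ if $K>0$. We apply Lemma \ref{lem:trunc} to $f^h$, with $k=2$ and $\delta=\delta_h$. We also apply it, with $k=1$ and $\delta=\delta_h'$, to $(x,s)\mapsto\rho^h(x,s/h)$, extended periodically in $s$ by reflections. The functions $|f^h|_{2,\delta_h}$ are bounded in $L^2$ by interpolation. The maximal inequality holds on one period with a constant independent of the period, as one sees by applying it on many periods. So the sum $H^h$ of the two maximal functions, written in the variables $(x,t)$, is bounded in $L^2(\Omega)$. Also $|\Lambda_h(f^h,\rho^h)|\le CH^h$.

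For $\lambda\in\mathbb N$ let $f_\lambda^h,\rho_\lambda^h$ be the truncations, multiplied by a cut-off in $C_c^\infty(D)$ which equals one on $\supp\chi$. They agree with $f^h,\rho^h$ almost everywhere on $\{H^h\le\lambda\}$, and
\[
|f^h_\lambda|_{2,\delta_h}+|\nabla_h\rho_\lambda^h|+|\rho_\lambda^h|/\delta_h'\le C\lambda .
\]
Hence $\Lambda^h_\lambda=\Lambda_h(f_\lambda^h,\rho_\lambda^h)$ is bounded by $C\lambda$, and it equals $\Lambda_h(f^h,\rho^h)$ almost everywhere on that set. By Lemma \ref{lem:bite}, along a subsequence $(H^h)^2$ is equi-integrable outside sets $Z_h'\supset Z_h$ with $|Z_h'|\to0$. For fixed $\lambda$, the $L^2(Z_h')$-norms of $\Lambda^h_\lambda$ and $F^h$ tend to zero. Therefore \eqref{Lambda} gives
\begin{equation}\label{eta}
\eta_\lambda^2:=\limsup_h\|\Lambda_\lambda^h-\chi F^h\|^2\le C\sup_h\int_{\{H^h>\lambda\}\setminus Z_h'}(H^h)^2\longrightarrow0\quad\text{as }\lambda\to\infty .
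\end{equation}

\emph{Step 3: correction of the mean.} The sequence $\KL(f_\lambda^hn)+\rho_\lambda^h$ has strain $\Lambda_\lambda^h+o(1)$. It satisfies \eqref{regular}, except possibly for the condition $h^{-1}f_\lambda^h\Pi\weak0$. If $\Pi=0$ on $D$, we are done.

If $K>0$, we may assume that $f^h_\lambda/h$ converges weakly-$*$ in $L^\infty$ to some $w_\lambda$, for every $\lambda$. Then $(\Lambda^h_\lambda)_{\tan}\weak-w_\lambda\Pi$, whereas $F^h_{\tan}\weak0$ by Lemma \ref{lem:dec}. So $\|w_\lambda\Pi\|\le C\eta_\lambda$. Subtract from $f^h_\lambda$ the function $h\,\varrho_{h^{1/4}}*w_\lambda$, which tends to zero in $W^{2,\infty}$. Now all of \eqref{regular} holds, and the strain has changed by at most $C\eta_\lambda+o(1)$ in $L^2$. By \eqref{eta}, $\chi F^h$ is reachable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}(i)]
Let $\mathcal H=\{q^1+tq^2:q^1,q^2\in L^2(\omega;\QQ)\}$. For $E\in\mathcal H$ and $k\in\mathbb N$ put
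\[
\F_{h,k}(E)=\inf_{z\in H^1(\Omega;\R^3)}\Big\{\int_\Omega\Q^h(E+e_h(z))+k\big(h^2\|z\|^2+h^2\|\nabla_hz\|^2+\|q_{\bar z}\|_{H^{-1}}^2\big)\Big\}.
\]
These are quadratic forms on a separable Hilbert space, with $0\le\F_{h,k}(E)\le C_0\int_\Omega|E|^2$. We pass to a subsequence along which they converge pointwise for every $k$. Then $\F=\sup_k\lim_h\F_{h,k}$ is a quadratic form with the same bounds. We will prove that $\II^h$ $\Gamma$-converges to $\F(E_{V,B})$ along this subsequence, and that $\F$ has a density.

The penalty vanishes in the limit on every corrector. Hence, along any further subsequence,
\begin{equation}\label{Flow}
\F(E)\le\liminf\int_\Omega\Q^h(E+F^h)\quad\text{for every reachable }(F^h).
\end{equation}
On the other hand, take almost minimizers of $\F_{h,k}(E)$ with $k=k(h)\to\infty$ slowly. By coercivity and \eqref{qbar} they form a corrector, and
\begin{equation}\label{Fup}
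\int_\Omega\Q^h(E+e_h(z^h))\to\F(E).
\end{equation}
Since $e_h(z^h)_{\tan}\weak0$, this gives $\F(E)\ge c_0\int_\Omega|E|^2$. Finally, let $(z^h)$ be any corrector and let $F^h$ be given by Lemma \ref{lem:loc}. By equi-integrability,
\begin{equation}\label{Fcomp}
\int_\Omega\Q^h(E+F^h)\le\int_{\Omega\setminus Z_h^0}\Q^h(E+e_h(z^h))+o(1)\quad\text{whenever }|Z_h^0|\to0 .
\end{equation}

The lower bound follows from Proposition \ref{prop:lin}(i), \eqref{Fcomp} and \eqref{Flow}. For the upper bound, apply Lemma \ref{lem:loc} to an arbitrary subsequence of the corrector in \eqref{Fup}, with $E=E_{V,B}$. Since $F^h$ is reachable, \eqref{Fcomp} verifies the hypothesis of Proposition \ref{prop:lin}(ii) with $c=\F(E_{V,B})$.

To find the density, let $\omega=\omega'\cup\omega''$ be a measurable partition. Let $F^h$ come from the corrector in \eqref{Fup}. We apply \eqref{Flow} to $(1_{\omega'}E,1_{\omega'}F^h)$ and to $(1_{\omega''}E,1_{\omega''}F^h)$, add the results and use \eqref{Fcomp}. This gives
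\[
\F(1_{\omega'}E)+\F(1_{\omega''}E)\le\F(E).
\]
The same holds with $1_{\omega'}E-1_{\omega''}E$ in place of $E$. Hence $1_{\omega'}E$ and $1_{\omega''}E$ are orthogonal for the bilinear form of $\F$, for every $E$. The bounded operator on $L^2(\omega;\QQ\times\QQ)$ representing $\F$ thus commutes with multiplication by characteristic functions. It is therefore multiplication by a bounded matrix field, that is,
\[
\F(q^1+tq^2)=\int_Sf(x,q^1,q^2)
\]
with $f(x,\cdot,\cdot)$ quadratic. The bounds on $f$ follow from those on $\F$.
\end{proof}

\section{Hyperbolic and developable regions}\label{s7}

We now prove Theorem \ref{thm:local}(ii), using a laminate whose layers follow asymptotic curves. Its stiffness against stretching along these curves is strictly larger than the harmonic mean of the phases. But it approaches the harmonic mean when the stretching itself oscillates along them. No energy density can do both.

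\begin{proof}[Proof of Theorem \ref{thm:local}(ii)]
There is an open part of $S$ on which either $K<0$, or $K=0$ and $\Pi\neq0$. Locally it carries a smooth field of asymptotic directions, which we straighten. This gives a chart over a square $D$, with image compactly contained in $S$, in which $\Pi_{11}=0$. After shrinking $D$, there is a vector $\nu$ with $\nu_1\ne0$ and $\Pi(\nu^\perp,\nu^\perp)\ne0$ on $\overline D$. We work in this chart, and $r$ and $P_\kappa$ refer to this piece of surface. All frequencies $\kappa=(0,2\pi j)$ are resonant, and the leading coefficient of $P_\kappa$ has no zero in $\overline D$. The notion of a corrector does not depend on the chart.

Let $a$ be $1$-periodic, equal to $1$ and $a_1$ on the two half periods. Let $a_*$ be its harmonic mean and $c=a_*/a-1$, regarded as a function of $y_2$. Put $\e=h^{1/r}$, so that $\gamma=1$. Define $W^h=a(x_2/\e)\dist^2(\cdot,\SO)$ over $D$, and $W^h=\dist^2(\cdot,\SO)$ elsewhere. Over $D$ we have $\Q_2(q)=a|q|^2$. Since $c$ and $\dot B$ have mean zero,
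\begin{equation}\label{cell}
\int_I\int_\Y a\,|B+\dot B-t\nabla_y^2\varphi|^2\,dy\,dt=a_*|B|^2+\int_\Y a\Big(|\dot B-cB|^2+\tfrac1{12}|\nabla_y^2\varphi|^2\Big)dy .
\end{equation}
Suppose that a subsequence $\Gamma$-converges to a functional $\II$ of the form \eqref{local}. For bounded fields $B$ supported in $D$ set
\[
\mathcal G(B)=\int_S\big(f(x,B,0)-a_*|B|^2\big).
\]
Fix $B_0=q_{w_0}$ with $w_0\in C_c^\infty(D;\R^3)$ and $(B_0)_{11}\not\equiv0$.

\emph{Step 1: $\mathcal G(\pm B_0)>0$.} Apply Proposition \ref{prop:lin}(i) to a recovery sequence for $(0,B_0)$. Restrict the corrector to $D\times I$ and use Proposition \ref{prop:ts}. By Lemma \ref{lem:ts} and \eqref{cell},
\[
\mathcal G(B_0)\ge\int_D\int_\Y a\Big(|\dot B-cB_0|^2+\tfrac1{12}|\nabla_y^2\varphi|^2\Big)\,dy\,J\,dx
\]
for a pair satisfying \eqref{constraint}. If the right side vanished, we would have $\varphi=0$ and $\dot B=cB_0$. Then \eqref{constraint} would give $c_\kappa(B_0)_{11}=0$ for all $\kappa=(0,2\pi j)$, which is false. The same argument applies to $-B_0$.

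\emph{Step 2: $\mathcal G(B_0)+\mathcal G(-B_0)\le0$.} Let $p$ be a real $1$-periodic trigonometric polynomial with mean zero. By Lemma \ref{lem:X} there are $w^\delta\in C_c^\infty(D;\R^3)$ with
\[
B^\delta:=q_{w^\delta}=p(\nu\cdot x/\delta)B_0+O(\delta).
\]
Let $c'$ be a symmetric Fourier partial sum of $c$, and let $\kappa$ be one of its frequencies. The operator $P_\kappa$ has order $r-2\ge1$ in $x_1$, its leading coefficient does not vanish, and $\nu_1\ne0$. Dividing by its principal symbol, we find a finite sum
\[
\varphi^\delta_\kappa=\delta^{r-2}\sum_{l\ne0}g_{\kappa,l}(x)\,e^{2\pi il\nu\cdot x/\delta},\qquad g_{\kappa,l}\in C_c^\infty(D),
\]
such that $P_\kappa\varphi_\kappa^\delta=c_\kappa B^\delta(\kappa^\perp,\kappa^\perp)+O(\delta)$ uniformly. We take conjugate coefficients for $-\kappa$ and absorb the error into the $11$-component of $\dot B$. This yields a real pair satisfying \eqref{constraint}, with
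\[
\dot B^\delta=c'B^\delta+O(\delta),\qquad\nabla_y^2\varphi^\delta=O(\delta).
\]
It has finitely many modes, all resonant, and its coefficients lie in $C_c^\infty(D)$.

Fix $\delta$. By Lemma \ref{lem:att} the pair is attained by displacements $U^h$ supported in a compact subset of $D$. Extended by zero, $\KL U^h$ is a regular corrector on the whole shell. Proposition \ref{prop:lin}(ii), \eqref{rec} with $d=0$, and \eqref{cell} give
\[
\mathcal G(B^\delta)\le C\|c'-c\|^2+O(\delta),
\]
where $C$ depends on $p$ but not on $c'$ or $\delta$. Since $f$ is a Carath\'eodory function bounded on bounded sets, $\mathcal G(B^\delta)\to\int_0^1\mathcal G(p(s)B_0)\,ds$ as $\delta\to0$. Letting $c'\to c$ afterwards, we obtain
\[
\int_0^1\mathcal G(p(s)B_0)\,ds\le0 .
\]
Now let $p$ run through the Fej\'er means of the function equal to $1$ and $-1$ on the two half periods. Dominated convergence gives $\mathcal G(B_0)+\mathcal G(-B_0)\le0$. This contradicts Step 1.
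\end{proof}

\appendix
\section{Auxiliary results}

A bounded sequence $g^h$ in $L^2(\Omega)$ converges weakly two-scale to $g\in L^2(\Omega\times\Y)$ if $\int_\Omega g^h\chi(x,t,x/\e)\to\int_\Omega\int_\Y g\chi\,dy$ for all $\chi\in C_c^\infty(\Omega\times\Y)$. For the following facts see \cite{All} and \cite[Appendix A]{HV}.

\begin{lemma}\label{lem:ts}
Every bounded sequence in $L^2$ has a weakly two-scale convergent subsequence. If $U^h\weak0$ in $H^2$, then every two-scale limit of $\nabla^2U^h$ has the form $\nabla_y^2\Phi$ with $\Phi\in L^2(\omega;\dot H^2(\Y))$. Let $\Q(x,t,y,\cdot)$ be uniformly bounded nonnegative quadratic forms, continuous in $(x,t)\in\overline\Omega$ and measurable in $y$. If $g^h$ converges weakly two-scale to $g$, then
\[
\liminf\int_\Omega\Q(x,t,x/\e,g^h)\ge\int_\Omega\int_\Y\Q(x,t,y,g)\,dy .
\]
If $g$ is smooth and $\|g^h-g(x,t,x/\e)\|\to0$, the integrals converge to the right side.
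\end{lemma}

The next statement is the decomposition lemma in $L^1$; see \cite[Chapter 2]{FL}.

\begin{lemma}\label{lem:bite}
If $(g^h)$ is bounded in $L^1(\Omega)$, then along a subsequence there are sets $Z_h$ with $|Z_h|\to0$ such that $1_{\Omega\setminus Z_h}g^h$ is equi-integrable.
\end{lemma}

We also use the classical truncation of Sobolev functions, where $\mathcal M$ denotes the Hardy--Littlewood maximal operator. For $\delta=1$ it follows from the pointwise inequalities of \cite{BH} and Whitney's extension theorem \cite[Chapter VI]{St}; compare \cite[Proposition 2]{FJM06}. The general case follows by scaling.

\begin{lemma}\label{lem:trunc}
Let $k\in\{1,2\}$, $g\in W^{k,2}_{\rm loc}(\R^d)$ and $\delta,\lambda>0$. Set $|g|_{k,\delta}=\sum_{j=0}^k\delta^{j-k}|\nabla^jg|$. There is $g_\lambda\in W^{k,\infty}(\R^d)$ with $|g_\lambda|_{k,\delta}\le C(d)\lambda$ which agrees with $g$, together with its derivatives up to order $k$, almost everywhere on $\{\mathcal M|g|_{k,\delta}\le\lambda\}$.
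\end{lemma}

\end{document}
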